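# A short proof that the randomized competitive ratio of online simple unbounded knapsack is 1 + ln 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer et al. proved that the best competitive ratio of a randomized algorithm for the online simple unbounded knapsack problem is at least $1+\ln 2\approx 1.6931$ and less than $1.7353$. We give a short, elementary proof of a stronger statement: the ratio is exactly $1+\ln 2$. The optimal algorithm draws a threshold $T$, skips the items whose size lies strictly between $1/2$ and $T$, and packs all other items greedily.

## 1. Introduction

### The problem

An instance is a finite nonempty sequence of items with sizes in $(0,1]$. (Items of size $0$ can be ignored.) The items arrive one at a time, and their number is not known in advance. When an item arrives, the algorithm irrevocably packs some number of copies of it, possibly none, into a knapsack of capacity $1$.

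The algorithm's *gain* $G$ is the total size it packs. We write $\mathrm{OPT}$ for the largest gain achievable offline, again with repetitions allowed. A randomized algorithm is *$r$-competitive* if $\mathbb E[G]\ge \mathrm{OPT}/r$ on every fixed instance. This is the strict competitive ratio in expectation used in [1].

### Previous results

Böckenhauer, Gehnen, Hromkovič, Klasing, Komm, Lotze, Mock, Rossmanith and Stocker [1] showed that the best deterministic ratio is $2$. Their main result on randomized algorithms has two parts:

- No randomized algorithm has ratio below $1+\ln 2$ [1, Theorem 3].
- Some randomized algorithm has ratio at most
$$\frac12\left(3+\int_{2/3}^1\frac{1+\ln(2-x)}{x}\,dx\right)<1.7353$$
[1, Theorem 4].

They left the exact ratio as an open problem. The 2026 paper of Gehnen, Güven and Stocker [2] still reports these two bounds, and I know of no later improvement or simplification. The advice-complexity results of [1] are separate and are not treated here.

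### What is new

> **Theorem.** There is a $(1+\ln 2)$-competitive randomized algorithm for the online simple unbounded knapsack problem. No randomized algorithm is $r$-competitive for any $r<1+\ln 2$.

The theorem implies both bounds above and answers the open problem. The upper bound is new, and both halves have simpler proofs than before.

**Upper bound.** The proof in [1] uses a threshold distribution with two atoms and two density pieces, whose weights solve a system of equations. It treats four classes of instances, proves a monotonicity lemma in an appendix, and evaluates an integral numerically. Our proof uses one atom, one density and two classes of instances. It needs no auxiliary lemma and no numerical evaluation.

**Lower bound.** We use essentially the instances of [1], but replace their iterative perturbation argument by one summation by parts.

### Credit for ingredients

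Random thresholds are standard in online search [5], and are used for knapsack problems in [1, 6].

The constant $1+\ln 2$ also arises in online *multiple* knapsack. There, Cygan, Jeż and Sgall [3] proved the lower bound, and Bienkowski, Pacut and Piecuch [4] matched it asymptotically with a deterministic algorithm. Their algorithm, like ours, applies its threshold only to items larger than $1/2$. It also uses a marking scheme for medium items, which is not needed here. The estimate in Case 2 below is closely related to one of the boundary inequalities in their analysis.

Our threshold distribution appears in the discussion of the lower bound in [1], and its quantile function is the threshold function of [4]. The proofs below do not rely on any cited result.

## 2. The upper bound

Let $c=1/(1+\ln 2)$. Let $T\in[\frac12,1]$ be a random variable that equals $\frac12$ with probability $c$ and has density $c/t$ on $(\frac12,1]$. The total mass is $c+c\ln 2=1$.

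> **Algorithm.** Draw $T$ once, at the start. When an item of size $x$ arrives, skip it if $\frac12<x<T$. Otherwise pack as many copies of it as fit in the remaining space.

We need two facts about $T$. First, for every $s\in[\frac12,1]$,
$$
\mathbb E\bigl[T\cdot\mathbf 1_{\{T\le s\}}\bigr]=\frac c2+\int_{1/2}^{s}c\,dt=cs. \tag{1}
$$
In particular, $\mathbb E[T]=c$. Second, the density is at most $3c/2$ on $(\frac23,1]$, so
$$
\Pr\bigl[T>\tfrac23\bigr]\le\frac13\cdot\frac{3c}2=\frac12\Pr\bigl[T=\tfrac12\bigr]. \tag{2}
$$

Fix an instance and let $m$ be its smallest size. We show that $\mathbb E[G]\ge c\cdot\mathrm{OPT}$.

**Case 1: $m>\frac12$.** Only one copy of one item fits, so $\mathrm{OPT}$ is the largest size. If $T\le\mathrm{OPT}$, then some item is not skipped. The first such item is packed and has size at least $T$. By (1),
$$
\mathbb E[G]\ge\mathbb E\bigl[T\cdot\mathbf 1_{\{T\le \mathrm{OPT}\}}\bigr]=c\cdot\mathrm{OPT}.
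$$

**Case 2: $m\le\frac12$.** An item of size $m$ is never skipped, so after it has been processed the free space is less than $m$. Hence
$$
G\ge 1-m. \tag{3}
$$
The first item that is not skipped finds the knapsack empty. Either its size is at least $T$, or its size lies in $[m,\frac12]$ and it is packed at least twice. Hence
$$
G\ge\min\{T,\,2m\}. \tag{4}
$$
Put $d=\frac12-m\ge0$. Then
$$
G-T\ \ge\
\begin{cases}
d & \text{if } T=\frac12,\\[2pt]
0 & \text{if } \frac12<T\le\frac23,\\[2pt]
-2d & \text{if } T>\frac23.
\end{cases}
$$
The first line is (3). The second follows from (3) if $m\le\frac13$, and from (4) if $m>\frac13$. The third follows from (4), because $2m-T\ge 2m-1=-2d$.

Taking expectations and using (2),
$$
\mathbb E[G]-\mathbb E[T]\ \ge\ d\,\Pr\bigl[T=\tfrac12\bigr]-2d\,\Pr\bigl[T>\tfrac23\bigr]\ \ge\ 0 .
$$
Thus $\mathbb E[G]\ge c\ge c\cdot\mathrm{OPT}$, since $\mathrm{OPT}\le1$. ∎

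## 3. The lower bound

Take any $r$-competitive algorithm and an integer $n\ge2$. Present the items of size $k/(2n)$ for $k=n+1,\dots,2n$, in this order. Let $p_k$ be the probability that the item of size $k/(2n)$ is packed. All sizes exceed $\frac12$, so at most one copy of one item is packed, and $\sum_k p_k\le1$.

The prefix ending with $k/(2n)$ is itself an instance, with optimum $k/(2n)$. Since the algorithm is online, it packs the items of this prefix with the same probabilities $p_j$. Multiplying its guarantee on the prefix by $2n$ gives
$$
g_k:=\sum_{j=n+1}^{k}j\,p_j\ \ge\ \frac kr .
$$
With $g_n=0$, summation by parts yields
$$
1\ \ge\ \sum_{k=n+1}^{2n}\frac{g_k-g_{k-1}}{k}
\ =\ \frac{g_{2n}}{2n}+\sum_{k=n+1}^{2n-1}\frac{g_k}{k(k+1)}
\ \ge\ \frac1r\left(1+\sum_{k=n+1}^{2n-1}\frac1{k+1}\right).
$$
The last sum tends to $\ln2$ as $n\to\infty$, so $r\ge1+\ln2$. This completes the proof of the theorem. ∎

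## 4. Two remarks

Neither remark is needed for the theorem.

**Why the proof becomes short.** The algorithm of [1] applies its threshold to every item: it waits for a size $x$ with $\lfloor 1/x\rfloor x\ge T$, and packs greedily from then on. It can therefore pass over an item of size at most $\frac12$ and end with nothing, and its distribution must be reshaped to pay for this.

With our distribution, that rule is not $(1+\ln2)$-competitive. On the instance $(0.61,\,0.4,\,0.6)$, where $\mathrm{OPT}=1$, its expected gain is
$$
c\left(0.61\,(1+\ln1.22)+0.8\ln\frac{0.8}{0.61}\right)<0.95\,c .
$$
If items of size at most $\frac12$ are never skipped, then in Case 2 a high threshold causes a shortfall of at most $2d$ relative to $T$. The surplus at the atom $T=\frac12$ pays for it.

**Two random bits.** In [1, Corollaries 2 and 3], ratio $24/13$ is achieved with two fair bits, and the smaller ratio $11/6$ with one biased coin. Our argument gives ratio $11/6$ with two fair bits.

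Section 2 uses only the inequality "$\ge$" in (1) and the bound $\Pr[T>\frac23]\le\frac12\Pr[T=\frac12]$. Let $T=\frac12$ with probability $\frac34$, and $T=\frac{11}{16}$ otherwise. The probability bound holds because $\frac14\le\frac38$. The left side of (1) equals $\frac38$ for $s<\frac{11}{16}$ and $\frac{35}{64}$ for $s\ge\frac{11}{16}$. In both ranges it is at least $\frac6{11}s$, so the proof applies with $c=\frac6{11}$.
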